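\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{bigcory}{Corollary}
\renewcommand{\thebigcory}{\Alph{bigcory}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{obs}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}

\title{\bf Isochronous centers of polynomial Hamiltonians and their degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which planar polynomial Hamiltonian systems have an isochronous center. Our first result (Theorem~A) is a dichotomy valid in every degree: either the system is a harmonic oscillator written in polynomial coordinates, or its Hamiltonian has a very degenerate shape at infinity. This gives the complete list of isochronous centers up to degree six, which was known up to degree four. In the second part (Theorem~B) we construct isochronous centers in every degree $n\geqslant 80$, and we decide whether they exist for all but fourteen values of~$n$. In particular the parity conjecture of Jarque and Villadelprat holds in degree six and fails in all large even degrees. Finally (Theorem~C), we answer a question going back to Gavrilov: the cycle vanishing at an isochronous center need not be homologous to zero on the compactified level curve, even if the Hamiltonian has no other critical point in~$\C^2$.
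\end{abstract}

\section{Introduction and main results}

The subject of this paper is the isochronicity problem for the systems
\begin{equation}\label{ham}
\dot x=-H_y(x,y),\qquad \dot y=H_x(x,y),\qquad\text{with }H\in\R[x,y].
\end{equation}
We came to it from the study of the period function near the outer boundary of a period annulus. In that study, of which the work of Marde\v si\'c, Mar\'{\i}n, Saavedra and Villadelprat \cite{MMSV} is an instance, one expands the time spent near each singular point at infinity and looks for a non-zero coefficient in the derivative of the period. There is no such coefficient when the center is \emph{isochronous}, that is, when all the surrounding orbits have the same period. One would therefore like to know where these centers are. We shall see that, for \eqref{ham}, the strongest restrictions again come from infinity, provided that its non-real points are also examined.

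The \emph{degree} of \eqref{ham} is $n=\deg H-1$. By a \emph{polynomial change of coordinates} we mean a real polynomial map of the plane with a polynomial inverse. Its Jacobian is constant, so it preserves isochronicity.

If $f,g\in\R[x,y]$ have a non-zero constant Jacobian, then their common zeros are isochronous centers of $H=f^2+g^2$. These centers are called \emph{trivial}, and Sabatini \cite{Sab} showed that deciding whether they are always global is a form of the plane Jacobian conjecture. Apart from this construction, the problem has been solved one degree at a time. There are no isochronous centers for $n=2$, by Loud's classification \cite{Loud}. For $n=3$ they are all trivial, see \cite{MMR,CMV}. Jarque and Villadelprat \cite{JV} proved that there are none for $n=4$. Braun, Llibre and Mereu \cite{BLM} listed the trivial ones for $n=5$ and $n=7$, and Cima, Ma\~nosas and Villadelprat \cite{CMV} found non-trivial ones for $n=7$. To the best of our knowledge the cases $n=5$ and $n=6$ were open. Trivial centers have odd degree, and the assertion that \emph{every} isochronous center of \eqref{ham} has odd degree is known as the Jarque--Villadelprat conjecture. It has been verified for several classes of arbitrarily large degree, see \cite{CRZ,CP}.

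Our first main result is an obstruction that holds in all degrees.

\begin{bigtheo}\label{A}
If system \eqref{ham} has an isochronous center, then one of the following holds:
\begin{enumerate}[(1)]
\item after a polynomial change of coordinates, $H=c\pm(x^2+y^2)$ with $c\in\R$;
\item $\deg H\geqslant 8$ and, after a polynomial change of coordinates that does not increase the degree,
\[
H=a(x)y^b+(\text{terms of lower degree in }y),
\]
where $b\geqslant 2$ and $a(x)$ has a root in $\C$ of multiplicity at least $b+1$.
\end{enumerate}
\end{bigtheo}

\begin{bigcory}\label{CorA}
A system \eqref{ham} of degree $n\leqslant 6$ has an isochronous center if and only if, after an affine change of coordinates,
\[
H=c\pm\bigl(x^2+(y+q(x))^2\bigr),\qquad\text{with }c\in\R,\ q\in\R[x]\text{ and }\deg q\leqslant 3.
\]
In particular every quintic isochronous center is trivial and global, and there is none of degree six.
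\end{bigcory}

The bound is sharp, as the following example of the type studied in \cite{CMV} shows.

\begin{ex}
Let $H=(1+x^2)^3y^2+2(1+x^2)y+1$. Setting $w=x(1+x^2)^{-1/2}$ and $v=(1+x^2)^{3/2}y+(1+x^2)^{-1/2}$, we get $H=w^2+v^2$ and $dw\wedge dv=dx\wedge dy$. Thus $(0,-1)$ is an isochronous center. Alternative (1) fails because $H=1$ on the whole line $y=0$.
\end{ex}

Let us compare Theorem~\ref{A} with earlier work. The idea of reading isochronicity from the monodromy of the complex level curves and from the poles of the time form is due to Gavrilov \cite{Gav} and to Marde\v si\'c, Moser-Jauslin and Rousseau \cite{MMR}. In the same spirit, Dong \cite{Dong} obtained the necessary condition that the top homogeneous part of $H$ has a factor of multiplicity at least $\frac12\deg H$. We add two ingredients. The first one is that a real center forces a family of poles that is \emph{not invariant under complex conjugation}. The second one is an inequality that holds along the whole Puiseux expansion of such a pole, and whose first step is Dong's condition. The way we use it to lower degrees is modelled on the work of Abhyankar and Moh \cite{AM}.

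Corollary~\ref{CorA} might suggest that parity, or some finer arithmetic condition on $\deg H$, is an obstruction in general. Our second main result shows that no such condition survives in large degree.

\begin{bigtheo}\label{B}
There is a real polynomial of degree $d$ with an isochronous center in each of the following cases:
\begin{enumerate}[(1)]
\item $d=bM$, with integers $b\geqslant 3$ odd and $M\geqslant 4$;
\item $d=7M-2\nu$, with integers $\nu\geqslant 1$ and $M\geqslant 2\nu+2$.
\end{enumerate}
\end{bigtheo}

\begin{bigcory}\label{CorB}
Let $n$ be a positive integer outside the set
\[
\mathcal E=\{8,10,12,16,18,22,28,30,36,40,42,52,66,78\}.
\]
There is a system \eqref{ham} of degree $n$ with an isochronous center if and only if $n\notin\{2,4,6\}$.
\end{bigcory}

We do not know what happens for the fourteen degrees in $\mathcal E$. The smallest even degree that we reach is $n=14$. It is given by
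\begin{equation}\label{ex14}
H=x(y+x^2)\bigl((1+x-3xu)^2+x^2(u-1)^2\bigr),\qquad\text{where } u=x^3(y+x^2),
\end{equation}
which has an isochronous center of period $2\pi$ at $(\frac12,\frac{31}4)$. Case (1) of Theorem~\ref{B} only yields composite values of $\deg H$. Prime values are harder, and they are the purpose of case~(2).

Our last result concerns a topological obstruction. Consider an isochronous Morse point that is the only critical point on its level. Gavrilov \cite{Gav} proved that, for the polynomials he calls good (a condition at infinity), the corresponding vanishing cycle is homologous to zero on the compactified level curves. He asked how general this phenomenon is and related it to the Jacobian conjecture. The preprint \cite{Dong} states that no condition at infinity is needed. The next theorem shows that, on the contrary, some such condition is necessary.

\begin{bigtheo}\label{C}
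The polynomial
\[
H=u\bigl((1+x^2y+u^2-3u^3)^2+(u-1)^2\bigr),\qquad\text{where } u=x+x^3y,
\]
has exactly one critical point in $\C^2$, namely $(\frac12,4)$. It is a Morse point and an isochronous center. The nearby level curves have genus one, and the vanishing cycle is not homologous to zero on their compactification.
\end{bigtheo}

\section{Rigidity results}

In this section we prove Theorem~\ref{A} and Corollary~\ref{CorA}. We fix a polynomial $H$ with an isochronous center of period $T$. We denote by $\K$ the algebraic closure in $\C$ of the field generated by the coefficients of $H$, which is countable. The time form on the level curves is
\[
\omega=-\frac{dx}{H_y}=\frac{dy}{H_x}.
\]

Blowing up points at infinity of $\mathbb P^2(\C)$, we obtain a smooth projective rational surface $S\supset\C^2$ on which $H$ extends to a morphism to $\mathbb P^1(\C)$. Over the complement $U\subset\C$ of a finite set, the fibres are smooth and transverse to $S\setminus\C^2$. We choose a real value $h\in U\setminus\K$ whose level contains a periodic orbit $\gamma$ of the period annulus. We set $L=\{H=h\}\subset\C^2$ and denote by $\bar L$ its closure in $S$.

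The points of $\bar L\setminus L$ are the \emph{punctures}. The group $\pi_1(U,h)$ permutes them, and its orbits will be called \emph{classes}. For a set of punctures $E$, let $\varrho(E)$ be the sum of the residues of $\omega$ at the points of $E$. Since $H$ and $h$ are real, the residues at conjugate punctures are conjugate. Hence $\varrho(E)$ is real whenever $E$ is invariant under conjugation.

We shall use two theorems of Deligne \cite[4.1.1 and 4.2.6]{Del} on smooth projective families. The invariant part of $H^1(\bar L,\Q)$ under $\pi_1(U,h)$ is the image of $H^1(S,\Q)$, and the action of $\pi_1(U,h)$ on $H^1(\bar L,\Q)$ is semisimple. As $S$ is rational, $H^1(S,\Q)=0$. Consequently \emph{no submodule of $H_1(\bar L,\Q)$ has a non-zero invariant linear form}.

\begin{lem}\label{res}
There is a class $E$ such that $\varrho(E)\notin\R$.
\end{lem}

\begin{proof}
Let $\mathcal V\subset H_1(L,\Q)$ be spanned by the monodromy images of $\gamma$. By analytic continuation, the integral of $\omega$ over each of these images equals $T$. Thus $\Lambda(\sigma)=\frac1T\int_\sigma\omega$ is an invariant linear form $\mathcal V\to\Q$ with $\Lambda(\gamma)=1$.

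Let $\mathcal V_0$ be the kernel of $\mathcal V\to H_1(\bar L,\Q)$. If $\Lambda$ vanished on $\mathcal V_0$, it would induce a non-zero invariant form on a submodule of $H_1(\bar L,\Q)$, which is impossible. So there is $\sigma\in\mathcal V_0$ with $\Lambda(\sigma)=1$.

This cycle is a rational combination of small loops around the punctures, and the monodromy permutes these loops through a finite group. After averaging over that group, we can assume that the coefficient of each loop depends only on the class of its puncture. Then $T=2\pi i\sum_E n_E\,\varrho(E)$ with $n_E\in\Q$. Since $T$ is real and non-zero, some $\varrho(E)$ is not real.
\end{proof}

From now on we fix such a class $E$ and a puncture $q\in E$. All the changes of coordinates below have coefficients in $\K\cap\R$. They multiply $\omega$ by a real constant, so they affect neither the choice of $h$ nor that of $E$.

Suppose that $(t,z)$ is one of the pairs $(x,y)$, $(y,x)$, and that $t$ has a pole at $q$. By Puiseux's theorem,
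\[
H-h=\alpha(t)\prod_{j=1}^s\bigl(z-z_j(t)\bigr),
\]
where $\alpha$ is a polynomial and the $z_j$ are series in decreasing fractional powers of $t$. We number them so that $z_1$ parametrizes $q$. The largest exponent of a series is called its degree, with $\deg 0=-\infty$. As $h\notin\K$, some coefficient of $z_1$ is not in $\K$. We single out the first one by writing
\[
z_1=\zeta(t)+c\,t^{\kappa_0}+\ldots,\qquad c\notin\K,
\]
where $\zeta$ is a finite sum of terms with coefficients in $\K$ and exponents greater than $\kappa_0$.

\begin{lem}\label{class}
There is a non-constant polynomial $\varphi\in\K[\xi]$ such that
\begin{equation}\label{phi}
H\bigl(t,\zeta(t)+\xi t^{\kappa_0}\bigr)=\varphi(\xi)+(\text{negative powers of }t).
\end{equation}
Exactly $\deg\varphi$ roots $z_j$ satisfy $\deg(z_j-z_1)\leqslant\kappa_0$, and the punctures that they define form the class $E$. Moreover $\kappa_0\geqslant-1$, and if $\kappa_0=-1$ then $\deg\varphi=1$.
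\end{lem}

\begin{proof}
The left hand side of \eqref{phi} has a leading term $\varphi(\xi)t^\lambda$ with $\varphi\in\K[\xi]$ non-zero. Since $c$ is transcendental over $\K$, we have $\varphi(c)\neq0$. Hence $H(t,z_1)=h$ forces $\lambda=0$ and $\varphi(c)=h$. In particular $\varphi$ is not constant, and $h$ is not one of its critical values, because these lie in $\K$.

Let $r$ be the least common denominator of $\kappa_0$ and the exponents of $\zeta$. Then \eqref{phi} is a polynomial in $\xi$ and $\tau=t^{-1/r}$. By the implicit function theorem, each root $c'$ of $\varphi-h$ gives exactly one root $z_j=\zeta+c't^{\kappa_0}+\ldots$, and it is a series in $\tau$. The same holds when $h$ is replaced by any regular value of $\varphi$, with holomorphic dependence on $c'$. The monodromy permutes the roots of $\varphi-h$ transitively, so the corresponding punctures form one class, which is $E$.

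Differentiating \eqref{phi} with respect to $\xi$ shows that $H_z=\varphi'(c')t^{-\kappa_0}+\ldots$ along these roots. Therefore
\[
\omega=\pm\frac{dt}{H_z}=\pm\Bigl(\frac{t^{\kappa_0+1}}{\varphi'(c')}+\ldots\Bigr)\frac{dt}t .
\]
If $\kappa_0<-1$, all the residues vanish, contrary to Lemma~\ref{res}. Suppose that $\kappa_0=-1$. By the minimality of $r$, no substitution $\tau\mapsto\epsilon\tau$ with $\epsilon^r=1$ and $\epsilon\neq1$ fixes $\zeta$. So different values of $c'$ give different punctures, and $\tau$ is a local coordinate at each of them. It follows that
\[
\varrho(E)=\mp\, r\sum_{\varphi(c')=h}\frac1{\varphi'(c')}.
\]
This sum is zero when $\deg\varphi\geqslant2$, and so $\deg\varphi=1$.
\end{proof}

\begin{defi}
For $\kappa\in\R$ we set
\[
N(\kappa)=\deg\alpha+\sum_{j=1}^s\max\{\kappa,\deg(z_j-z_1)\}\quad\text{and}\quad m(\kappa)=\#\{j:\deg(z_j-z_1)<\kappa\}.
\]
Thus $N(\kappa)$ is the degree in $t$ of $H(t,z_1+\xi t^\kappa)-h$ for generic $\xi$. The function $N$ is increasing and convex, and $m$ is its left derivative. Neither of them changes if $z$ is replaced by $z-f(t)$, with $f$ a polynomial.
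\end{defi}

\begin{obs}\label{weights}
Suppose that $\deg z_1\leqslant\kappa$, and let $c_1$ be the coefficient of $t^\kappa$ in $z_1$. Give weight $1$ to $t$ and weight $\kappa$ to $z$. Then $N(\kappa)$ is the weighted degree of $H-h$, and $m(\kappa)$ is the multiplicity of the factor $z-c_1t^\kappa$ in its leading quasi-homogeneous part. If $N(\kappa)>0$, this is also the leading part of $H$.
\end{obs}

\begin{prop}\label{key}
We have $-1\leqslant\kappa_0\leqslant0$ and $N(\kappa_0)=0$. For every $\kappa>\kappa_0$,
\[
0<N(\kappa)\leqslant(1+\kappa)\,m(\kappa),
\]
and equality is possible only if $m(\kappa)=1$.
\end{prop}

\begin{proof}
By \eqref{phi}, $N(\kappa_0)=0$. Since $N(\kappa)\geqslant s\kappa$, this gives $\kappa_0\leqslant 0$. For $\kappa>\kappa_0$, the monotonicity of $m$ and Lemma~\ref{class} yield
\[
0<N(\kappa)=\int_{\kappa_0}^\kappa m\leqslant(\kappa-\kappa_0)\,m(\kappa)\leqslant(1+\kappa)\,m(\kappa).
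\]
In case of equality, $\kappa_0=-1$ and $m$ is constant on $(\kappa_0,\kappa]$. By Lemma~\ref{class} this constant is $\deg\varphi=1$.
\end{proof}

We first apply this inequality to the positive exponents of the expansion.

\begin{lem}\label{lead}
Suppose that $x$ has a pole at $q$ and that $y=c_1x^\kappa+\ldots$ there, with $c_1\neq0$ and $\kappa\geqslant1$. Then $\kappa$ is an integer and $\deg H\geqslant\kappa\,m(\kappa)$. Moreover, either $c_1\in\K\cap\R$ or $\deg H=2$.
\end{lem}

\begin{proof}
We take $(t,z)=(x,y)$. Since $\kappa>\kappa_0$, we have $c_1\in\K$. Write $\kappa=p/r$ in lowest terms. By Remark~\ref{weights}, the leading part of $H$ is a real polynomial
\[
Cx^iy^j\prod_l\,(y^r-\eta_lx^p)^{m_l},\qquad\text{with }\eta_1=c_1^{\,r}\text{ and }m_1=m(\kappa),
\]
where the $\eta_l$ are distinct and non-zero. Hence $N(\kappa)\geqslant p\sum_l m_l$, and $H$ contains a monomial of degree at least $pm_1$. Proposition~\ref{key} gives $p\leqslant1+p/r$, that is, $(p-1)(r-1)\leqslant1$. As $p\geqslant r$ are coprime, $r=1$.

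If $c_1$ is not real, then $y-\bar c_1x^p$ is another factor of multiplicity $m_1$. Thus $2pm_1\leqslant N(p)\leqslant(1+p)m_1$. This forces $p=1$ and equality, so that $m_1=1$ and $\deg H=N(1)=2$.
\end{proof}

\begin{prop}\label{reduce}
Suppose that no polynomial change of coordinates makes $H$ quadratic. Then, after a polynomial change of coordinates that does not increase $\deg H$, the function $x$ is bounded at $q$.
\end{prop}

\begin{proof}
Among the coordinates defined over $\K\cap\R$ in which the degree of $H$ is at most the original one, choose $(x,y)$ so that the sum of their pole orders at $q$ is minimal. Assume that both have a pole. Interchanging them if necessary, $y$ has degree $p\geqslant1$ as a series in $x$.

By repeated use of Lemma~\ref{lead}, $p$ is an integer and there is a polynomial $f$ of degree $p$, with coefficients in $\K\cap\R$, such that $\tilde y=y-f(x)$ has degree less than $1$ at $q$. Let $d$ and $\tilde d$ be the degrees of $H$ in the coordinates $(x,y)$ and $(x,\tilde y)$. If $p=1$, then $\tilde d=d$. If $p\geqslant2$, then Remark~\ref{weights}, Proposition~\ref{key} and Lemma~\ref{lead} give
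\[
\tilde d=N(1)\leqslant2m(1)\leqslant p\,m(p)\leqslant d.
\]
Since the pole order of $\tilde y$ is smaller than that of $y$, this contradicts minimality. So one of the two coordinates is bounded at $q$, and we call it $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A quadratic polynomial with a center has a definite quadratic part, and this leads to~(1). Otherwise we use the coordinates of Proposition~\ref{reduce}. Then $y$ has a pole at $q$ and $x$ takes a finite value $x_0$ there. We take $(t,z)=(y,x)$ and write $H=a(x)y^b+\ldots$ as in the statement. Note that $b\geqslant2$, because a center is a strict local extremum of $H$, and a function that is affine in $y$ has none.

By Remark~\ref{weights}, $N(0)=b$ and $m(0)$ is the multiplicity of $x_0$ as a root of $a$. In particular $\kappa_0<0$, and so $x_0\in\K$. Proposition~\ref{key} gives $b\leqslant m(0)$, and equality is excluded because $b\geqslant2$. Hence $m(0)\geqslant b+1$. It remains to show that $\deg H\geqslant8$.

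If $x_0$ is not real, then $\bar x_0$ is a root of the same multiplicity, and $\deg H\geqslant2(b+1)+b\geqslant8$.

If $x_0$ is real, we translate it to $0$. Then $\zeta\neq0$. Indeed, otherwise $E$ would be given by all the roots of degree at most $\kappa_0$, so it would be invariant under conjugation and $\varrho(E)$ would be real. Consequently $-1\leqslant\kappa_0<\deg z_1<0$, and we can write $\kappa=\deg z_1=-r/p$ with coprime integers $p>r\geqslant1$. For these weights the leading part of $H$ is
\[
Cx^iy^j\prod_l\,(x^py^r-\eta_l)^{m_l},\qquad\text{with }m_1=m(\kappa),
\]
where the $\eta_l$ are distinct and non-zero. Since $N(\kappa)=j-ir/p$ is positive, $j\geqslant1$.

Let $\mu=\sum_lm_l$, so that exactly $p\mu$ roots have degree $\kappa$. The set of punctures that they define contains $E$ and is invariant under conjugation. At least $p$ of these roots are determinations of $z_1$. If $\mu=1$, that set would therefore be $\{q\}=E$, and $\varrho(E)$ would be real. Thus $\mu\geqslant2$.

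Now $H$ contains the monomial $x^{i+p\mu}y^{j+r\mu}$, whose degree is $i+j+(p+r)\mu\geqslant7$. The value $7$ occurs only for $i=0$, $j=r=1$ and $p=\mu=2$. In that case $\kappa=-\frac12$, $N(\kappa)=1$ and $m(\kappa)\leqslant2$. Proposition~\ref{key} then holds with equality and with $m(\kappa)=2$, which it forbids. Hence $\deg H\geqslant8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorA}]
The given Hamiltonians are clearly isochronous. Conversely, if $\deg H\leqslant7$ then Theorem~\ref{A} gives $H=c\pm(f^2+g^2)$, where $(f,g)$ is a polynomial change of coordinates. Its degree is $\frac12\deg H\leqslant3$.

By Jung's theorem, $(f,g)$ is a reduced composition of real affine and triangular maps, and its degree is the product of the degrees of the factors, see \cite[\S2]{FM}. So at most one factor is non-affine, and we can take it to be $(x,y+q(x))$ with $\deg q\leqslant3$. Up to an affine change of coordinates, $f^2+g^2$ is then a quadratic polynomial in $x$ and $y+q(x)$, with positive definite quadratic part and minimum $0$. Completing the square in the second variable gives the result.
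\end{proof}

\section{Existence results}

We now prove Theorem~\ref{B} and Corollary~\ref{CorB}. Recall that the period is the derivative, with respect to the energy, of the area enclosed by the orbit. The idea is to achieve isochronicity for the area form $\ell\,d\ell\wedge du$ in an auxiliary plane. A substitution that sends the line $\ell=0$ to infinity then turns this form into the standard one. The freedom given by the odd function $\chi$ below is the one that appears in Urabe's criterion \cite{Ura}, and it is also exploited in \cite{CMV}.

\begin{prop}\label{transfer}
Let $R$, $\beta$ and $w$ be real analytic functions near $u=1$, with $R(1)>0$, $\beta(1)>0$, $w(1)=0$ and $w'(1)>0$. Suppose that
\begin{equation}\label{urabe}
\frac{\beta\,du}{\sqrt R}=\bigl(C+\chi(w)\bigr)\,dw,
\end{equation}
where $C$ is a constant and $\chi$ is odd. Define $K(u,\ell)=R(u)(\ell-\beta(u))^2+w(u)^2$. Then, for any $\nu\in\N$ and $f\in\R[x]$, the function
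\[
H(x,y)=K\bigl(x^{2\nu+1}y+f(x),\,x^{-\nu}\bigr)
\]
has a non-degenerate isochronous center of period $C\pi/\nu$ in the half plane $x>0$.
\end{prop}

\begin{proof}
The substitution $(u,\ell)=(x^{2\nu+1}y+f(x),x^{-\nu})$ is a diffeomorphism from $\{x>0\}$ onto $\{\ell>0\}$, and $\ell\,d\ell\wedge du=-\nu\,dx\wedge dy$. The function $K$ has a non-degenerate minimum at $(1,\beta(1))$. For small $h>0$, the nearby component of $\{K\leqslant h\}$ is given by $|\ell-\beta|\leqslant\sqrt{(h-w^2)/R}$. Hence the area enclosed by the corresponding orbit of $H$ is
\[
\frac1\nu\iint\ell\,d\ell\,du=\frac2\nu\int\sqrt{h-w^2}\;\frac{\beta\,du}{\sqrt R}
=\frac2\nu\int_{-\sqrt h}^{\sqrt h}\sqrt{h-w^2}\,\bigl(C+\chi(w)\bigr)dw=\frac{C\pi h}\nu .
\]
So the period equals $C\pi/\nu$ near the center and, by analyticity, on the whole period annulus.
\end{proof}

\begin{obs}\label{degree}
Assume that $K=u\bigl(K_2(u)\ell^2+K_1(u)\ell+K_0(u)\bigr)$ for some polynomials $K_i$, and take $f=x^M$ with $M\geqslant2\nu+2$. Then $u$ is a polynomial of degree $M$ that is divisible by $x^{2\nu}$. Thus $H$ is a polynomial, and a non-zero term $uK_i(u)\ell^i$ has degree $M(1+\deg K_i)-i\nu$.
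\end{obs}

When $K_0$ dominates, the degree of $H$ is a multiple of $M$. To reach prime degrees we need $K_2$ to dominate, and for this we use the function $\chi$. The required data are given by the next lemma, which is proved in the Appendix. For distinct $z_1,z_2\in(-2,2)$ and $c\in\R$, we set $z=u+1/u$ and
\[
D(z)=(z-z_1)(z-z_2),\qquad p=D(2),\qquad\Delta(u)=u^2D(z),
\]
\[
\Phi(u)=c+2p\,\frac{1+u}{1-u}+\frac{p+3}u-\frac1{u^3}.
\]
The polynomial $\Delta$ has degree four and four distinct non-real roots, and $p>0$. Since $\frac1u-u=\frac{1+u}{1-u}(z-2)$ and $\frac1{u^3}-u^3=(\frac1u-u)(z^2-1)$, we have
\begin{equation}\label{odd}
\Phi(u)-\Phi(1/u)=\frac{1+u}{1-u}\,(z+2)\bigl(p-(z-2)^2\bigr).
\end{equation}

\begin{lem}\label{data}
One can choose $z_1$, $z_2$, $c$ and $k>0$ so that $\bigl(u^3\Phi(u)\bigr)^2=-k^2$ at the four roots of $\Delta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{B}]
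(1) Write $b=2j+1$ and take
\[
R=u,\qquad w=\sqrt u\,(u^j-1),\qquad\beta=bu^j-1.
\]
Then $\beta\,du/\sqrt R=2\,dw$, so \eqref{urabe} holds with $C=2$ and $\chi=0$. Here
\[
K=u\bigl(\ell^2-2\beta\ell+\beta^2+(u^j-1)^2\bigr).
\]
We apply Proposition~\ref{transfer} and Remark~\ref{degree} with $\nu=1$. The three terms have degrees $M-2$, $(j+1)M-1$ and $bM$, and so $\deg H=bM$. The choice $b=3$, $M=5$ gives \eqref{ex14}.

(2) We use the constants of Lemma~\ref{data}. The function $B(u)=u^3(1-u)\Phi(u)$ is a real polynomial of degree at most four, with $B(1)=4p$. By the lemma, $B^2+k^2(1-u)^2=\Delta A$ for a real polynomial $A$ of degree at most four. Define
\[
K=u\bigl((1+u)^2\Delta\,\ell^2-2(1+u)B\,\ell+A\bigr).
\]
Completing the square, $K=R(\ell-\beta)^2+w^2$ with
\[
R=u(1+u)^2\Delta,\qquad\beta=\frac B{(1+u)\Delta},\qquad w^2=\frac{k^2u(1-u)^2}\Delta=\frac{k^2(z-2)}{D(z)}.
\]
Note that $R(1)=4p$ and $\beta(1)=2$.

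Put $u=e^{2\tau}$, so that $z-2=4\sinh^2\tau$ and we can take $w=2k\sinh\tau/\sqrt{D(z)}$. This is an odd function of $\tau$. Since $D(z)-(z-2)D'(z)=p-(z-2)^2$,
\[
\frac{dw}{d\tau}=\frac{2k\cosh\tau\,\bigl(p-(z-2)^2\bigr)}{D(z)^{3/2}}.
\]
On the other hand,
\[
\frac{\beta\,du}{\sqrt R}=-\frac{4\sinh\tau\;\Phi(u)}{(z+2)\,D(z)^{3/2}}\,d\tau .
\]
The change $\tau\mapsto-\tau$ replaces $u$ by $1/u$ and fixes $z$. By \eqref{odd} and $\frac{1+u}{1-u}=-\coth\tau$, the even part of the coefficient of $d\tau$ is $\frac1k\frac{dw}{d\tau}$. Hence \eqref{urabe} holds with $C=1/k$.

We apply Proposition~\ref{transfer} and Remark~\ref{degree} once more. The first term of $K$ has degree $7M-2\nu$, and the other two have degrees at most $6M-\nu$ and $5M$. As $M>2\nu$, we conclude that $\deg H=7M-2\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorB}]
The degrees $2$, $4$ and $6$ are excluded by Corollary~\ref{CorA}. The odd degree $n=2j-1$ is attained by $H=x^2+(y+x^j)^2$. So let $d=n+1\geqslant9$ be odd.

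If $d$ is composite and $d\neq9$, then $d=bM$ with $b\geqslant3$ odd and $M\geqslant5$, and case (1) of Theorem~\ref{B} applies. If $d$ is prime, let $\nu\in\{1,\dots,6\}$ be such that $7$ divides $d+2\nu$. Case (2) applies as soon as $d\geqslant12\nu+14$. This holds for all $d\geqslant86$ and also for $d=47,59,61,71,73,83$. The values left over are
\[
d=9,11,13,17,19,23,29,31,37,41,43,53,67,79,
\]
and they correspond to $n\in\mathcal E$.
\end{proof}

\section{Application to Gavrilov's question}

\begin{proof}[Proof of Theorem~\ref{C}]
We apply Proposition~\ref{transfer} with $\nu=1$, $f=x$ and
\[
R=u^3,\qquad w=\sqrt u\,(u-1),\qquad\beta=u(3u-1).
\]
Again $\beta\,du/\sqrt R=2\,dw$. Setting $Y=\ell-u(3u-1)$, we have
\[
K=u^3Y^2+u(u-1)^2 .
\]
Since $u=x+x^3y$ and $\ell=1/x$, we get $uY=1+x^2y+u^2-3u^3$. So the resulting function is the polynomial in the statement. It has a non-degenerate isochronous center at $(u,\ell)=(1,2)$, that is, at $(x,y)=(\frac12,4)$.

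Next we look for other critical points. On the line $x=0$ we have $H=0$ and $H_x=2$, so there is none. The set $\{x\neq0\}\subset\C^2$ is mapped isomorphically onto $\{\ell\neq0\}$, where we use the coordinates $(u,Y)$. There
\[
K_Y=2u^3Y\qquad\text{and}\qquad K_u=3u^2Y^2+(u-1)(3u-1).
\]
Both vanish only at $(u,Y)=(1,0)$ and $(u,Y)=(\frac13,0)$. The first point is the center, and the second one lies on $\ell=0$. Thus the center is the only critical point of $H$.

Finally, let $h>0$ be small. The functions $u$ and $v=u^2Y$ identify $\{H=h\}$ with the complement of finitely many points in the curve
\[
v^2=u\bigl(h-u(u-1)^2\bigr).
\]
The right hand side has degree four and simple roots. So the compactified curve has genus one, and $du/v$ is holomorphic on it. The vanishing cycle is the real oval lying over the interval $[u_-,u_+]$ between the two roots close to $u=1$. The integral of $du/v$ along it is $\pm2\int_{u_-}^{u_+}du/|v|\neq0$. Hence this cycle is not homologous to zero.
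\end{proof}

\section*{Appendix}

Here we solve the algebraic equations that were needed to reach prime degrees.

\begin{proof}[Proof of Lemma~\ref{data}]
Write $z_j=2\cos\theta_j$, where the sign of each $\theta_j\in(-\pi,\pi)$ is at our disposal. The roots of $\Delta$ are $e^{\pm i\theta_j}$ and $\Phi$ has real coefficients. It is therefore enough to solve
\begin{equation}\label{goal}
\Phi(e^{i\theta_j})=ike^{-3i\theta_j}=k\sin3\theta_j+ik\cos3\theta_j,\qquad j=1,2,
\end{equation}
with $k$ real and non-zero, and then to replace $k$ by $|k|$. We look for a solution with $z_1\in(0,\sqrt3)$ and $z_2\in(-\sqrt3,0)$. Then $\sin\theta_j$ and $2\cos3\theta_j=z_j^3-3z_j$ are non-zero, and so is
\[
\psi_j=\frac{(z_j+2)\sin\theta_j}{\cos3\theta_j}.
\]

We begin with the imaginary parts. For $u=e^{i\theta}$ we have $\frac{1+u}{1-u}=i\cot\frac\theta2$ and $(2-z)\cot\frac\theta2=2\sin\theta$. Moreover $p-(z_1-2)^2=(2-z_1)(z_1-z_2)$. So \eqref{odd} gives
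\[
\operatorname{Im}\Phi(e^{i\theta_1})=(z_1-z_2)(z_1+2)\sin\theta_1,
\]
and likewise with the indices interchanged. The imaginary parts of \eqref{goal} thus read
\begin{equation}\label{im}
k=(z_1-z_2)\psi_1=(z_2-z_1)\psi_2 .
\end{equation}
By choosing the sign of $\theta_2$, these equations can be solved for $k\neq0$ whenever $\psi_1^2=\psi_2^2$.

The real parts of \eqref{goal} are $c+(p+3)\cos\theta_j-\cos3\theta_j=k\sin3\theta_j$. They can be solved for $c$ if and only if their difference holds. On account of \eqref{im}, and after multiplying by $2/(z_1-z_2)$, this difference is
\[
10-\sum_{j=1}^2z_j(z_j+2)=\sum_{j=1}^22\psi_j\sin3\theta_j=\sum_{j=1}^2\frac{(z_j+2)(4-z_j^2)(z_j^2-1)}{z_j^3-3z_j}.
\]
Equivalently, $\lambda(z_1)+\lambda(z_2)=5$, where
\[
\lambda(z)=\frac{(z+2)(z^2-2)}{z^3-3z}=1+\frac4{3z}+\frac{2+\sqrt3}{6(z-\sqrt3)}+\frac{2-\sqrt3}{6(z+\sqrt3)}.
\]
We also note that
\[
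\psi_j^2=\frac{(z_j+2)^2(4-z_j^2)}{(z_j^3-3z_j)^2}=\lambda(z_j)^2+\frac{(z_j+2)^2}{3-z_j^2}>\lambda(z_j)^2 .
\]

The partial fraction expansion shows that $\lambda$ is a decreasing homeomorphism from each of the intervals $(-\sqrt3,0)$ and $(0,\sqrt3)$ onto $\R$. Hence the equations $\lambda(z_2)=s$ and $\lambda(z_1)=5-s$ define $z_1$ and $z_2$ as continuous functions of $s$. For $s=0$ we have $z_2=-\sqrt2$, and
\[
\psi_2^2=(2-\sqrt2)^2<25<\psi_1^2 .
\]
For $s=\frac72$ we have $z_1=1$, and
\[
\psi_1^2=\tfrac{27}4<\tfrac{49}4<\psi_2^2 .
\]
By the intermediate value theorem, $\psi_1^2=\psi_2^2$ for some $s\in(0,\frac72)$. For this value both the real and the imaginary parts of \eqref{goal} can be solved.
\end{proof}

\end{document}
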